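\documentclass[11pt, a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
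\newtheorem{Remark}[Theorem]{Remark}

\title[Coefficients of mock modular forms]{Transcendence of the coefficients of mock modular forms of non-positive weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the mock modular forms of weight at most $0$ with cuspidal shadow and algebraic Fourier coefficients. In half-integral weight they are modular, and in integral weight their shadows have complex multiplication. In fact, we prove the algebraic independence of large families of coefficients. The results are conditional on two statements about $2$-adic monodromy groups, which are modelled on recently announced theorems on periods and Mumford--Tate groups.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's mock theta functions and the generating series of Hurwitz class numbers have rational Fourier coefficients. For this reason Bruinier and Schwagenscheidt \cite{bs} could turn their evaluations of theta lifts for lattices of signature $(1,n)$ into recurrences between rational numbers. The inputs of these lifts are harmonic Maass forms of weight $(1-n)/2$, so all integral and half-integral weights $\kappa\leq 0$ occur. Unless such a form is weakly holomorphic, little is known about the arithmetic nature of its coefficients.

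Two kinds of shadows are known to give algebraic coefficients, namely unary theta series \cite{bs17} and newforms with complex multiplication \cite{bor,candelori,els}. It is expected that there are no others, see \cite[Remark~8]{bo} and the introductions of \cite{abs,els}. The main evidence comes from weight $1/2$, where Bruinier and Ono \cite{bo} showed that certain coefficients are transcendental exactly if a central derivative of an $L$-function is non-zero. Their proof uses Abel's theorem and the transcendence of periods of differentials on curves, and neither is available in negative weight.

Here we prove the expected classification in all weights $\kappa\leq0$, under two hypotheses on monodromy groups. Along the way we extend the transcendence statement of Bruinier and Ono to negative weight and strengthen it to algebraic independence.

\subsection{The classification}

Let $L$ be an even lattice, and let $H_{\kappa,L}$ be the space of harmonic Maass forms $f$ of weight $\kappa$ for the Weil representation $\rho_L$ whose shadow $\xi f$ is a cusp form. By the coefficients of $f$ we always mean those of its holomorphic part $f^+$.

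Our hypotheses concern the connected $2$-adic monodromy group $\G^0$ of the relative cohomology of varieties over number fields. They are stated precisely in Section~\ref{section hypotheses}. Hypothesis (O) says that a linear relation between periods persists along the orbit of $\G^0$. Hypothesis (M) says that $\G^0$ is the Mumford--Tate group.

\begin{Theorem}\label{theorem main}
Let $\kappa\leq0$, and let $f\in H_{\kappa,L}$ have an algebraic principal part.
\begin{enumerate}
\item Assume \textup{(O)} and \textup{(M)}. If $\kappa\notin\Z$ and $f$ is not weakly holomorphic, then the coefficients of $f$ generate a field of infinite transcendence degree over $\Q$.
\item Assume \textup{(O)}. If $\kappa\in\Z$ and all coefficients of $f$ are algebraic, then every component of $\xi f$ is a linear combination of forms $G(a\tau)$, where $a\in\Q_{>0}$ and $G$ is a newform with complex multiplication.
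\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not prove (O) or (M). The first follows from Grothendieck's period conjecture, and the second is the Mumford--Tate conjecture for mixed motives at the prime $2$. In December 2026, OpenAI announced a period orbit theorem \cite[Theorem~7.3]{openai1} and a proof of the Mumford--Tate conjecture for abelian varieties \cite{openai2}. The orbit theorem and a dyadic comparison theorem are taken as inputs in \cite{ising}, from which we borrow the two labels, see also \cite{wang}. We know the announcements only through papers which build on them. We have checked neither their proofs nor that they have exactly the generality formulated here, so we state all results which depend on them as conditional.
\end{Remark}

\subsection{The case of level one}

Let $k\geq2$, let $G$ be a normalized Hecke eigenform in $S_{2k}(\SL_2(\Z))$, and let $g$ be the corresponding form of weight $k+1/2$ in the Kohnen plus space for $\Gamma_0(4)$. Let $f$ be a harmonic Maass form of weight $3/2-k$ in the plus space whose principal part is algebraic and whose shadow is a non-zero multiple of $g$. We write $f^+=\sum_n a_f^+(n)q^n$. If $\Delta$ is a fundamental discriminant with $(-1)^k\Delta<0$, then $L(G\otimes\chi_\Delta,s)$ vanishes to odd order at $s=k$.

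\begin{Theorem}\label{theorem half introduction}
Assume \textup{(O)} and \textup{(M)}. Let $\Delta$ run through the fundamental discriminants with $(-1)^k\Delta<0$ and $L'(G\otimes\chi_\Delta,k)\neq0$. Then the numbers $a_f^+(|\Delta|)$ are algebraically independent.
\end{Theorem}

Alfes-Neumann, Bruinier and Schwagenscheidt \cite{abs} expressed these coefficients by cycle integrals of meromorphic modular forms and proposed to relate their algebraicity to central derivatives. The version of Theorem~\ref{theorem half introduction} for arbitrary level is Theorem~\ref{theorem half}. In integral weight, each newform contributes a single transcendental number.

\begin{Theorem}\label{theorem integral introduction}
Assume \textup{(O)}. For each normalized cuspidal Hecke eigenform $G$ for $\SL_2(\Z)$, of weight $w$ say, let $f_G$ be a harmonic Maass form of weight $2-w$ with algebraic principal part whose shadow is a non-zero multiple of $G$. Then the numbers $a^+_{f_G}(1)$ are algebraically independent. For $n\geq1$ the coefficient $a^+_{f_G}(n)$ is algebraic if and only if $a_G(n)=0$.
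\end{Theorem}

For $w=12$ this makes Lehmer's conjecture equivalent to the transcendence of all coefficients of positive index of the Maass Poincar\'e series $q^{-1}+O(1)$ of weight $-10$. The integral weight case is a short deduction from (O) and the cohomological description of the coefficients due to Candelori \cite{candelori} and Brown \cite{brown}.

The half-integral case needs three steps. First, the theta lift of \cite{abs,zemel} and (O) show that a coefficient is transcendental as soon as a certain Heegner class in $2$-adic Galois cohomology is non-zero.

Second, we have to produce such a class. The height formula of Zhang \cite{zhang} only gives a non-zero cycle, and the Abel--Jacobi map is not known to be injective. If the class vanishes, then the mixed extension behind the height pairing (see \cite{brylinski,nekovar,scholl2}) collapses to a Kummer extension. By (M) and the Gross--Zagier formula, a multiple of the central derivative is then a linear combination of logarithms of primes. We show that no prime which splits in the auxiliary imaginary quadratic field occurs, whether or not it divides the level. Since the field can be varied, the derivative vanishes. No intersection multiplicities need to be computed.

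Third, we use Waldspurger's theory to move an arbitrary shadow, by rational substitutions, to a Jacobi newform with non-vanishing central derivative.

Section~\ref{section preliminaries} contains the background and the two hypotheses. The non-vanishing of Heegner classes is proved in Section~\ref{section heegner}. In Section~\ref{section coefficients} we obtain the algebraic independence results and deduce the theorems stated above.

\section{Preliminaries}\label{section preliminaries}

We view $\Qb$ as a subfield of $\C$. For $a\in\Q^\times$ we let $\chi_a$ be the character of $\Q(\sqrt a)$, and $G\otimes\chi_a$ denotes the newform attached to the twist of a newform $G$. The letter $k$ stands for an integer $\geq2$.

\subsection{Harmonic Maass forms}

For $f\in H_{\kappa,L}$ we write $f^+=\sum_{\gamma,n}a_f^+(\gamma,n)q^n\e_\gamma$. The terms with $n<0$ form the principal part. By \cite[Proposition~3.5]{bf}, every cusp form $g$ of weight $2-\kappa$ for $\overline\rho_L$ satisfies
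\begin{align}\label{eq pairing}
(g,\xi f)=\sum_{\gamma}\sum_{n>0}a_g(\gamma,n)a_f^+(\gamma,-n).
\end{align}
The spaces of cusp forms and of weakly holomorphic forms have bases with rational coefficients \cite{mcgraw}.

\begin{Lemma}\label{lemma linear}
Let $\kappa<0$, and let $f,f_1,\dots,f_s\in H_{\kappa,L}$ have algebraic principal parts. If $\xi f$ lies in the complex span of the $\xi f_i$, then there are $\lambda_i\in\Qb$ such that $f-\sum\lambda_if_i$ is weakly holomorphic with algebraic coefficients.
\end{Lemma}

\begin{proof}
By \eqref{eq pairing}, the condition $\xi(f-\sum\lambda_if_i)=0$ is a system of linear equations for the $\lambda_i$ with algebraic coefficients. It has a complex solution, hence an algebraic one. A weakly holomorphic form of negative weight is determined by its principal part, so it has algebraic coefficients if its principal part does.
\end{proof}

\subsection{Jacobi newforms}\label{section jacobi}

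Let $\rho_N$ be the Weil representation of the lattice $(\Z,Nx^2)$, and let $H_N$ be the corresponding space of harmonic Maass forms of weight $3/2-k$. We denote the coefficient of $q^{D/4N}\e_r$ in $f^+$ by $c_f(D,r)$. For $p\nmid2N$ we normalize the Hecke operator on $H_N$ by
\begin{align}\label{eq hecke}
c_{f|T_p}(D,r)=p^{2k-1}c_f(p^2D,pr)+p^{k-1}\Big(\frac Dp\Big)c_f(D,r)+c_f(D/p^2,r/p).
\end{align}
Then $\xi$ commutes with $T_p$, see \cite[Section~7]{bo}. For $D<0$ with $D\equiv r^2\ (4N)$ we let $F_{D,r}\in H_N$ be the Maass Poincar\'e series with principal part $q^{D/4N}(\e_r+(-1)^{k-1}\e_{-r})$.

We call a newform $G\in S_{2k}(\Gamma_0(N))$ \emph{odd} if its root number is $-1$. The space $\xi H_N$ is the space of Jacobi cusp forms of weight $k+1$ and index $N$. By \cite{sz} it embeds into $S_{2k}(\Gamma_0(N))$ as a Hecke module, and every odd newform $G$ corresponds to a form $g_G=\sum_r g_{G,r}\e_r$, unique up to scalars. If $D<0$ is a fundamental discriminant prime to $N$ with $D\equiv r^2\ (4N)$, then by \cite[Section~II.4]{gkz}
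\begin{align}\label{eq gkz}
\text{the coefficient of }q^{|D|/4N}\text{ in }g_{G,r}\text{ is non-zero}\iff L(G\otimes\chi_D,k)\neq0.
\end{align}

We fix a Hecke operator $e=\sum_jx_jT_j$, with $(j,2N)=1$ and real algebraic $x_j$, which projects $S_{2k}(\Gamma_0(N))$ onto $\C G$. Some $F_{D,r}|e$ has non-zero shadow. Hence there is a form $f_G\in H_N$ with algebraic principal part and $\xi f_G\in\C^\times g_G$. We put
\[
\beta(G)=c_{f_G}(1,1).
\]
By Lemma~\ref{lemma linear}, the space $\Qb+\Qb\beta(G)$ depends only on $G$.

\subsection{Waldspurger packets and quadratic twists}\label{section waldspurger}

Let $\mathcal S$ be the space of scalar-valued cusp forms of weight $k+1/2$ for all congruence subgroups. It is a representation of the metaplectic group over the finite adeles, whose invariant subspaces are the subspaces stable under slashing with $\SL_2(\Q)$. For $b\in\Q^\times$ let $\psi_b$ be the adelic additive character attached to $x\mapsto e^{2\pi ibx}$. An irreducible $\sigma=\otimes\sigma_p\subset\mathcal S$ is called \emph{$b$-generic at $p$} if $\sigma_p$ has a $\psi_b$-Whittaker model. This depends only on $b\,\Q_p^{\times2}$, and it holds at all $p$ if some element of $\sigma$ has a non-zero $b$-th Fourier coefficient. We use the following results of Waldspurger \cite{wa1,wa2}, with the correspondence normalized by $\psi_{-1}$.
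\begin{enumerate}
\item[(W1)] The space $\mathcal S$ is a multiplicity-free sum of irreducible representations $\sigma$. Each $\sigma$ has a Shimura lift $G(\sigma)$, a newform of weight $2k$ with trivial character.
\item[(W2)] The component $\sigma_p$ lies in a packet determined by $G(\sigma)$. For every $b$, exactly one member of the packet is $b$-generic. If $p$ does not divide the level of $G(\sigma)$, the packet has one element.
\item[(W3)] If $\sigma$ is $(-1)$-generic at all $p$, then $G(\sigma)$ is odd. For $a\in\Q_{>0}$, the representation $\{\varphi(\tau/a):\varphi\in\sigma\}$ has lift $G(\sigma)\otimes\chi_a$.
\end{enumerate}
In this normalization the $n$-th Fourier coefficients in $\sigma$ are governed by $L(G(\sigma)\otimes\chi_{-n},k)$. Thus the functions $g_{G,r}(4N\tau)$ belong to representations with lift $G$, and the Kohnen plus space form attached to $G$ of level one belongs to a representation with lift $G\otimes\chi_{(-1)^{k-1}}$.

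We also need the theorem of Friedberg and Hoffstein \cite[Theorem~B]{fh}. Consider the quadratic characters $\chi$ with prescribed components at a finite set of places which contains $\infty$ and the primes dividing the level of $G$. If the forms $G\otimes\chi$ have root number $1$, then $L(G\otimes\chi,k)\neq0$ for infinitely many of them. If they are odd, then $L'(G\otimes\chi,k)\neq0$ for infinitely many of them.

\subsection{Periods and monodromy}\label{section hypotheses}

By a \emph{system} over a number field $K\subset\C$ we mean a finite direct sum of Tate twists of groups $H^i(X,X')$, with $X$ a variety over $K$ and $X'$ a closed subvariety, or a direct summand cut out by algebraic correspondences. Tensor products of systems are systems. A system $H$ gives a rational mixed Hodge structure $H_B$, and algebraic de Rham cohomology gives a $\Qb$-structure $H_{\mathrm{dR}}$ on $H_\C=H_B\otimes\C$.

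We fix an isomorphism $\Qb_2\cong\C$. Then $\Gal(\Qb/K)$ acts linearly on $H_\C$ through $2$-adic \'etale cohomology. Let $\G^0\subset\GL(H_\C)$ be the identity component of the Zariski closure of its image. Our hypotheses are the following statements, for all systems $H$.
\begin{enumerate}
\item[(O)] If $v\in H_{\mathrm{dR}}$ and $\ell\in H_B^\vee$ satisfy $\ell(v)=0$, then $\ell(gv)=0$ for all $g\in\G^0$.
\item[(M)] The group $\G^0$ is the group of complex points of the Mumford--Tate group of $H_B$.
\end{enumerate}
Note that (O) extends to functionals $\ell=\sum a_i\ell_i$ with $a_i\in\Qb$ and $\ell_i\in H_B^\vee$. To see this, apply it to the vector $(a_iv)_i$ in a sum of copies of $H$.

\begin{Lemma}\label{lemma orbit}
Assume \textup{(O)}. For $1\leq i\leq s$ let $v_i,\omega_i\in H_{\mathrm{dR}}$ and $\ell_i\in H_B^\vee\otimes\Qb$ with $\ell_i(\omega_i)\neq0$. Suppose that for every $x\in\C^s$ there is some $g\in\G^0$ with $g\omega_i=\omega_i$ and $gv_i=v_i+x_i\omega_i$ for all $i$. Then the numbers $y_i=\ell_i(v_i)/\ell_i(\omega_i)$ are algebraically independent.
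\end{Lemma}

\begin{proof}
Let $P=\sum_\nu p_\nu X^\nu$ be a polynomial over $\Qb$, of degree at most $d$ in each variable, with $P(y)=0$. Put
\[
v=\sum_\nu p_\nu\bigotimes_i\big(v_i^{\otimes\nu_i}\otimes\omega_i^{\otimes(d-\nu_i)}\big),\qquad \ell=\bigotimes_i\ell_i^{\otimes d}.
\]
For $g$ as in the lemma we have $\ell(gv)=P(y+x)\prod_i\ell_i(\omega_i)^d$. Since $\ell(v)=0$, hypothesis (O) gives $P(y+x)=0$ for all $x$.
\end{proof}

Each pair $(v_i,\omega_i)$ may of course be multiplied by a non-zero scalar. We can therefore ignore powers of $2\pi i$ when we apply the lemma.

\subsection{Heegner classes}\label{section cohomology}

Let $Y=Y_0(N)$, viewed as a moduli stack, with compactification $j:Y\to X$. Let $\V$ be the local system on $Y$ with fibres $\Sym^{2k-2}H_1(E)(1-k)$. It corresponds to the representation of $\PGL_2$ on polynomials $P(T)$ of degree at most $2k-2$, with the invariant pairing given by $\langle(z-T)^{2k-2},P\rangle=P(z)$. For disjoint finite sets $S,S'$ of non-elliptic algebraic points we put
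\[
H(S,S')=H^1(X\setminus S,S';j_*\V)(1),\qquad H(S)=H(S,\emptyset),\qquad H=H(\emptyset).
\]
These are systems, since Scholl's projector \cite{scholl} cuts them out of the relative cohomology of Kuga--Sato varieties with some fibres removed. There are exact sequences
\begin{align}\label{eq sequences}
0\to H\to H(S)\to\bigoplus_{z\in S}\V_z\to0,\qquad
0\to\bigoplus_{z\in S'}\V_z(1)\to H(S,S')\to H(S)\to0.
\end{align}
The system $H$ is pure of weight $-1$. As a representation of $\Gal(\Qb/\Q)$, the space $H_\C$ is a direct sum of the two-dimensional irreducible representations $M_G$ attached to newforms $G$ of level dividing $N$. Distinct newforms give non-isomorphic representations.

A meromorphic modular form $\eta$ of weight $2k$ which vanishes at the cusps and has its poles in $S$ gives a class
\[
\omega(\eta)=\eta(z)(z-T)^{2k-2}dz\in H(S)_\C.
\]
If $\eta$ has algebraic Fourier coefficients, this class lies in $H(S)_{\mathrm{dR}}$, up to a power of $2\pi i$ depending only on $k$. If $S$ is stable under $z\mapsto-\overline z$, this reflection and $T\mapsto-T$ induce an involution $F_\infty$ of $H(S)_B$. It interchanges the two Hodge types of $H$.

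For $z\in\H$ we set
\[
P_z(T)=\frac{(T-z)(T-\overline z)}{z-\overline z},\qquad t_z=P_z^{k-1}\in\V_z\otimes\C.
\]
Suppose that $z$ has complex multiplication by $K=\Q(\sqrt D)$. Up to a constant depending only on $k$ and $D$, the vector $t_z$ is the image of the $(k-1)$-th tensor power of the endomorphism $\sqrt D$. Hence $\sigma\in\Gal(\Qb/\Q)$ maps $t_z$ to $\chi_D(\sigma)^{k-1}t_{\sigma z}$. Let $Z=\sum m_z[z]$ be a $\Gal(\Qb/K)$-invariant combination of such points with $m_z\in\Qb$. Then $s(Z)=\sum m_zt_z$ is invariant, and the first sequence in \eqref{eq sequences} yields a class
\[
\AJ(Z)\in H^1(K,H_\C).
\]
It is equivariant for the Fricke involution, and for the Hecke operators if $T_j$ on $H$ is matched with $j^{k-1}$ times the usual correspondence $T_j$ on divisors. Accordingly, we write $eZ=\sum_jx_jj^{k-1}T_jZ$.

We let $Z(D,r)$ be the Heegner divisor formed by the roots of the positive definite forms $[aN,b,c]$ of discriminant $D$ with $b\equiv r\ (2N)$, with the usual weights at elliptic points. Both complex conjugation and the Fricke involution map it to $Z(D,-r)$. We call $D$ \emph{admissible} if it is a fundamental discriminant, $D<-4$, and all primes dividing $2N$ split in $K=\Q(\sqrt D)$. In that case we fix $r$ with $r^2\equiv D\ (4N)$ and write $Z_D=Z(D,r)$. This divisor is defined over $K$, and its degree is the class number $h$ of $K$.

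\subsection{Higher Green functions}\label{section green}

For a divisor $Z=\sum m_\varrho[\varrho]$ with complex coefficients we define
\[
\mathbf G(z,Z)=-2\sum_{\varrho,\gamma}m_\varrho\,Q_{k-1}(\cosh d(z,\gamma\varrho)),\qquad
\eta_Z(z)=\sum_{\varrho,\gamma}m_\varrho\,P_{\gamma\varrho}(z)^{-k}.
\]
Here $\gamma$ runs through $\Gamma_0(N)/\{\pm1\}$, $d$ is the hyperbolic distance, and $Q_{k-1}$ is the Legendre function of the second kind. We extend $\mathbf G$ linearly to divisors in the first variable. The form $\eta_Z$ has weight $2k$ and vanishes at the cusps. We put $\omega_Z=\omega(\eta_Z)$ and $\omega'_Z=(-1)^k\sum m_\varrho\overline{\omega_{[\varrho]}}$.

Classes in $H(S,S')_\C$ are represented by pairs $(\alpha,b)$ of a closed $\V$-valued $1$-form on $Y\setminus S$ and an element of $\bigoplus_{S'}\V_z\otimes\C$, modulo the pairs $(du,u|_{S'})$. The next lemma is essentially contained in \cite{mellit}.

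\begin{Lemma}\label{lemma green}
Let $Z$ be supported in $S$.
\begin{enumerate}
\item The residue of $\omega_Z$ is $c_k\,s(Z)$, with $c_k\in\Q^\times$ depending only on $k$.
\item In $H(S,S')_\C$ we have $(\omega_Z,0)\in F^0$ and $(\omega_Z',0)\in\overline F^0$.
\item There is a smooth section $u$ of $\V\otimes\C$ over $Y\setminus S$ with $du=\omega_Z-\omega'_Z$ and $\langle u(z),t_z\rangle=\mathbf G(z,Z)$.
\item If $z\mapsto-\overline z$ preserves $S$ and maps $Z$ to $\varepsilon Z$, then $F_\infty\omega_Z=-\varepsilon\,\omega_Z$ in $H(S)_\C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The residue of $P_\varrho(z)^{-k}(z-T)^{2k-2}dz$ at $\varrho$ is fixed by the rotations about $\varrho$, so it is a multiple of $t_\varrho$. Its pairing with $t_\varrho$ is the residue of $P_\varrho(z)^{-1}dz$, which is $1$. Since $\langle t_\varrho,t_\varrho\rangle=\pm\binom{2k-2}{k-1}^{-1}$, we obtain (1).

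The space $F^0H(S,S')$ is computed by the complex $F^1\V(-S')\to F^0\V\otimes\Omega^1(\log S)$, with the usual conditions at the cusps \cite{zucker}. The form $\omega_Z$ has values in $F^{k-1}\V$ and poles of order $k$. By subtracting the derivative of a local section of $F^1\V$ one lowers the order of a pole by one, and by Griffiths transversality one loses one step of the filtration. After $k-1$ steps this gives a logarithmic form with values in $F^0\V$. This proves the first half of (2), and the second half follows by conjugation.

For (3), we set
\[
u_\varrho(z)=\int_{\overline z}^{z}P_\varrho(\zeta)^{-k}(\zeta-T)^{2k-2}d\zeta,
\]
along the arc of the circle through $z,\overline z,\varrho,\overline\varrho$ which avoids $\varrho$ and $\overline\varrho$. The M\"obius transformation sending $\overline z,z,\overline\varrho$ to $-1,1,\infty$ sends $\varrho$ to $x=\cosh d(z,\varrho)$. It shows that
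\[
\langle u_\varrho(z),t_z\rangle=-2^{1-k}\int_{-1}^1\frac{(1-\zeta^2)^{k-1}}{(x-\zeta)^k}\,d\zeta=-2Q_{k-1}(x),
\]
and that $u_\varrho(z)=O(x^{-k})$ as $x\to\infty$, locally uniformly in $z$. Hence $u=\sum m_\varrho u_{\gamma\varrho}$ converges and has the stated properties. Finally, the reflection pulls $\omega_Z$ back to $-\varepsilon\,\omega_Z'$, so (4) follows from (3).
\end{proof}

We quote two results on these functions. The first is the Fourier expansion of the regularized theta lift of \cite{abs} for $\Delta=1$, compare also \cite{zemel}.

\begin{Proposition}\label{proposition lift}
For $f\in H_N$ let $Z(f)=\sum_{D<0,\,r}c_f(D,r)|D|^{(k-1)/2}Z(D,r)$. There is a constant $C\neq0$, depending only on $k$ and $N$, such that for large $\operatorname{Im}(z)$
\[
\eta(f):=C^{-1}\eta_{Z(f)}=\sum_{n\geq1}n^{2k-1}\sum_{d\mid n}d^{-k}c_f(n^2/d^2,n/d)\,e^{2\pi inz}.
\]
\end{Proposition}

Together with \eqref{eq hecke} this gives $\eta(f|T_p)=\eta(f)|T_p$. Comparing poles, we find $Z(f|e)=eZ(f)$. The second result is the formula of Gross and Zagier in weight $2k$, summed over the ideal classes. See \cite[IV, (4.6) and (5.8), and V, \S1]{gz}.

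\begin{Proposition}\label{proposition gz}
Let $D$ be admissible. There is a cusp form $\Phi_D\in S_{2k}(\Gamma_0(N))$ with the following properties. For every odd newform $G$ of level $N$ we have
\[
(\Phi_D,G)\in\Qb^\times\,\pi^{-2k}L'(G,k)L(G\otimes\chi_D,k).
\]
If $m$ is prime to $N$ and is not the norm of an ideal of $K$, then
\[
a_{\Phi_D}(m)-m^{k-1}\mathbf G(T_mZ_D,Z_D)
\]
is a rational linear combination of logarithms of primes which do not split in $K$.
\end{Proposition}

\section{The non-vanishing of Heegner classes}\label{section heegner}

In this section $G\in S_{2k}(\Gamma_0(N))$ is an odd newform with projector $e$. Our aim is the following result.

\begin{Theorem}\label{theorem heegner}
Assume \textup{(M)}. If $L'(G,k)\neq0$, then $\AJ(eZ_D)\neq0$ for some admissible $D$.
\end{Theorem}

We fix an admissible $D$, put $Z=eZ_D$, and suppose that $\AJ(Z)=0$. Let $S$ be the union of the supports of the divisors $T_jZ_D$ with $x_j\neq0$. Then $s(Z)$ lifts to a class $\gamma\in H(S)_\C$ which is fixed by $\Gal(\Qb/K)$. Since $H$ has weight $-1$, this is the only lift fixed by an open subgroup.

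We call a prime $m$ \emph{good} if it is inert in $K$ and divides none of the $j$ with $x_j\neq0$. For such $m$ we write $T_mZ_D=\sum_{z\in S'}n_z[z]$. This divisor has degree $h(m+1)$. Its points have complex multiplication by the order of conductor $m$, so $S'$ is disjoint from $S$. We pull back the second sequence in \eqref{eq sequences} along $\gamma$ and push it out along $\sum n_z\langle\,\cdot\,,t_z\rangle$. The result is an extension
\[
0\to\C(1)\to E_m\to\C\to0,
\]
whose class we denote by $b_m\in H^1(K,\C(1))$. It is unramified outside a finite set $\Sigma$ of primes of $K$, which we take to contain those above $2$. Let $\alpha_\p$ generate $\p^h$. Since $K$ has finitely many units, Kummer theory gives
\begin{align}\label{eq kummer}
b_m=\frac1h\sum_{\p\in\Sigma}\ord_\p(b_m)\,[\alpha_\p]
\end{align}
with unique coefficients $\ord_\p(b_m)\in\Qb_2\cong\C$.

\subsection{The Kummer class at split primes}

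The next statement is unconditional.

\begin{Proposition}\label{proposition split}
Let $\p$ lie above a prime $p$ which splits in $K$. If $p$ is odd, then $\ord_\p(b_m)=0$ for all good $m$. If $p=2$, then $\ord_\p(b_m)/(m+1)$ is independent of $m$.
\end{Proposition}

\begin{proof}
We regard $\V$ as a $2$-adic local system with coefficients in a sufficiently large finite extension of $\Q_2$. It has no geometric invariants. By the Hochschild--Serre sequence, $\gamma$ is the class of a unique $\V(1)$-torsor $\T$ on $(Y\setminus S)_K$, and $\T$ has no non-trivial automorphisms over $\Qb$. After scaling $Z$ we may assume that $\T$ comes from a torsor under the lattice defined by the Tate module. A class in $H(S,S')$ is a torsor on $(Y\setminus S)_{\Qb}$ with a point above each $z\in S'$. The lifts of $\gamma$ therefore form the Galois set $\prod_{z\in S'}\T_z$. Over any field over which the points of $S'$ are rational, we get
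\begin{align}\label{eq fibres}
b_m=\sum_{z\in S'}n_z\langle\T_z,t_z\rangle.
\end{align}

Let $W=W(\overline{\mathbb F}_p)$ and embed $K$ into $W[1/p]$ via $\p$. The curves belonging to points of $S\cup S'$ have ordinary reduction. By Deuring's theorem, reduction preserves the prime-to-$p$ part of the conductor, so no curve from $S'$ has the same reduction as a curve from $S$. Moreover, each curve from $S'$ is the canonical lift of its reduction. Write $N=p^aN'$ with $p\nmid N'$. The $p$-part of the level structure of $z\in S'$ is the kernel of the $a$-th power of a prime above $p$ which depends only on $r$. Hence it is connected for all $z$ and $m$, or it is the canonical \'etale subgroup for all $z$ and $m$.

We now put all these points into one family. Fix $n\geq a$ and an auxiliary prime $M\geq5$ not dividing $pN$, and consider the smooth modular curve over $W$ of level $\Gamma_0(N')\cap\Gamma_1(M)$. Let $C$ be the open subset of its special fibre where the elliptic curve is ordinary and its $n$-th Frobenius twist is not the reduction of a curve from $S$. This is an irreducible affine curve \cite{km}. Let $A$ be the ring of the formal completion along $C$. It is a regular domain, and $\Spec A/p=C$. For the universal curve $\mathcal E$ over $A$ we put $\mathcal E_n=\mathcal E/\mathcal E[p^n]^0$. Then
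\begin{align}\label{eq splitting}
\mathcal E_n[p^n]=\mathcal E_n[p^n]^0\oplus\big(\mathcal E[p^n]/\mathcal E[p^n]^0\big).
\end{align}
We give $\mathcal E_n$ the induced $\Gamma_0(N')$-structure and the subgroup of order $p^a$ in the appropriate summand. This defines a map $\Spec A[1/p]\to Y\setminus S$ which does not depend on $m$. Every $z\in S'$ is the image of a $W$-point of $\Spec A$, namely of the canonical lift of the $n$-th inverse Frobenius twist of its reduction. At that point \eqref{eq splitting} is the decomposition given by the two primes of $K$ above $p$. We pull $\T$ back to $A[1/p]$.

Let $p$ be odd. Then $\V$ is lisse on $\Spec A$. By Abhyankar's lemma, $\T$ has a residue in $H^0(C,\V)$, whose formation commutes with restriction to $W$-points. By Igusa's theorem the $2$-adic monodromy of the elliptic curve over $C$ is open in $\SL_2(\Z_2)$. As $k\geq2$, this gives $H^0(C,\V)=0$. Hence every $\T_z$ is trivial over $W[1/p]$, and \eqref{eq fibres} yields $\ord_\p(b_m)=0$.

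Let $p=2$. The Tate module of $z\in S'$ is the sum of a connected and an \'etale line. Up to a constant independent of $z$ and $m$, the functional $\langle\,\cdot\,,t_z\rangle$ is the projection to the middle monomial for this decomposition, followed by the Weil pairing. By \eqref{eq splitting}, this projection is defined modulo $2^n$ on all of $\Spec A[1/2]$. If we apply it to $\T$ and take coordinates in the coefficient ring, we obtain classes in $H^1(A[1/2],\mu_{2^n})$.

Such a class is given by a line bundle with a trivialization of its $2^n$-th power. The bundle extends to the regular scheme $\Spec A$, and the divisor of the trivialization is $\nu C$ for some integer $\nu$. At every $W$-point the class therefore has valuation $\nu$ modulo $2^n$. Letting $n$ tend to infinity, we see that the valuation of $\langle\T_z,t_z\rangle$ depends neither on $z$ nor on $m$. The claim follows from \eqref{eq fibres} and $\sum n_z=h(m+1)$.
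\end{proof}

\subsection{The Kummer class at infinity}

\begin{Proposition}\label{proposition infinity}
Assume \textup{(M)}. For good $m$ the numbers $\ord_\p(b_m)$ are algebraic, and
\[
\mathbf G(T_mZ_D,Z)=\pm c_k\sum_\p\ord_\p(b_m)\log\operatorname{N}\p,
\]
with a sign which is independent of $m$.
\end{Proposition}

\begin{proof}
Let $\mathcal K_\p=H^1(\mathbb G_m,\{1,\alpha_\p\})(1)$. This is an extension of $\Q$ by $\Q(1)$, which we orient so that its Galois class is $[\alpha_\p]$. We apply (M) to $H(S,S')\oplus\bigoplus_{\p\in\Sigma}\mathcal K_\p$. It follows that $\G^0$ is defined over $\Q$ for the Betti structure. Moreover, $F$ and $\overline F$ are split by cocharacters of $\G^0$. Hence they are exact on subquotients, and every $\G^0$-fixed vector of a subquotient lies in $F^0\cap\overline F^0$.

Being the unique fixed lift of $s(Z)$, the class $\gamma$ lies in $H(S)_B\otimes\Qb$ and in $F^0\cap\overline F^0$. By Lemma~\ref{lemma green}, the class $\omega_Z=\omega'_Z$ lies in $F^0\cap\overline F^0$ as well. This intersection is zero in $H$, which has odd weight. Thus $\omega_Z=c_k\gamma$.

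For $y\in\C^\Sigma$ we consider the Baer combination $E(y)=E_m-\sum y_\p\mathcal K_\p$. The element $1\in\C$ has a $\G^0$-fixed lift to $E(y)$ exactly if the Galois class of $E(y)$ vanishes on an open subgroup. Restriction to open subgroups is injective, so by \eqref{eq kummer} this happens precisely for $y_\p=\ord_\p(b_m)/h$. The condition is invariant under $\Aut(\C/\Qb)$, since $\G^0$, $\gamma$ and the $t_z$ are defined over $\Qb$. Hence this $y$ is algebraic.

For any of these extensions $E$, the element $1$ has a unique lift to $F^0E$ and a unique lift to $\overline F^0E$. Their difference $\delta(E)\in\C(1)=\C$ is linear in $E$, and it vanishes if there is a fixed lift. By Lemma~\ref{lemma green} we have $(\omega_Z,0)-(\omega'_Z,0)=-(0,u|_{S'})$, so
\[
c_k\,\delta(E_m)=-\mathbf G(T_mZ_D,Z).
\]
The same computation with $dx/x+d\overline x/\overline x=d\log|x|^2$ gives $\delta(\mathcal K_\p)=\pm h\log\operatorname{N}\p$, with a universal sign. Now $\delta(E(y))=0$ is the stated formula.
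\end{proof}

\subsection{Variation of the quadratic field}

\begin{proof}[Proof of Theorem~\ref{theorem heegner}]
Suppose that $\AJ(eZ_D)=0$ for all admissible $D$. Write $\Phi_D|e=\lambda_DG$. For good $m$ we have $\lambda_Da_G(m)=\sum_jx_ja_{\Phi_D}(jm)$, and $jm$ is not a norm. The Hecke correspondences are self-adjoint for $\mathbf G$, so Proposition~\ref{proposition gz} gives
\[
\lambda_Da_G(m)\equiv m^{k-1}\mathbf G(T_mZ_D,eZ_D)\pmod{\Lambda_D},
\]
where $\Lambda_D$ is the $\Qb$-span of the logarithms of the primes which do not split in $K$. By Propositions~\ref{proposition split} and \ref{proposition infinity} there is an algebraic number $c$, independent of $m$, with
\begin{align}\label{eq logarithms}
\lambda_Da_G(m)\equiv c\,m^{k-1}(m+1)\log2\pmod{\Lambda_D}.
\end{align}

Since $(D,N)=1$, we have $G\neq G\otimes\chi_D$, so $a_G(m)\neq0$ for infinitely many good $m$. For one of them, \eqref{eq logarithms} gives $\lambda_D\equiv c'\log2$ with $c'\in\Qb$. By Baker's theorem \cite{baker}, the logarithms of the primes are linearly independent over $\Qb$. Hence $c'a_G(m)=c\,m^{k-1}(m+1)$ for all good $m$. Deligne's bound $|a_G(m)|\leq2m^{k-1/2}$ forces $c=0$, and then $c'=0$. We have shown that $\lambda_D\in\Lambda_D$ for every admissible $D$.

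The twists of $G$ by admissible $D$ have root number $1$. By Section~\ref{section waldspurger} we can choose $D$ with $L(G\otimes\chi_D,k)\neq0$. Then $\lambda_D\neq0$, and $\lambda_D$ is a combination of the logarithms of finitely many primes. We choose a second admissible $D'$ with $L(G\otimes\chi_{D'},k)\neq0$ such that all these primes split in $\Q(\sqrt{D'})$. By Shimura's theorem \cite{shimura} the quotient of the two twisted $L$-values is algebraic. Hence $\lambda_D\in\Qb\lambda_{D'}\subset\Lambda_{D'}$, which contradicts Baker's theorem.
\end{proof}

\section{Algebraic independence of coefficients}\label{section coefficients}

\subsection{Integral weight}

For a newform $G$ we put $G^c(\tau)=\overline{G(-\overline\tau)}$.

\begin{Theorem}\label{theorem integral}
Assume \textup{(O)}. Let $G_i\in S_{w_i}(\Gamma_1(N_i))$, $1\leq i\leq s$, be newforms of weights $w_i\geq2$ without complex multiplication, no two of which are twists of each other. Let $f_i$ be a harmonic Maass form of weight $2-w_i$ for $\Gamma_1(N_i)$, with algebraic principal parts at all cusps and $\xi f_i\in\C^\times G_i^c$. Then the numbers $\alpha_i=a_{f_i}^+(1)$ are algebraically independent, and
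\begin{align}\label{eq integral}
a_{f_i}^+(n)-\alpha_i\,n^{1-w_i}a_{G_i}(n)\in\Qb\qquad(n\geq1).
\end{align}
\end{Theorem}

\begin{proof}
We first fix $i$ and drop it from the notation. Let $H$ be the parabolic cohomology of weight $w$ for $\Gamma_1(N)$, a summand of the cohomology of a smooth projective variety \cite{scholl}. We define $\omega(\,\cdot\,)$ and $F_\infty$ as in Section~\ref{section cohomology}. The Hecke eigenspace $M$ of $G$ has the basis $\omega=\omega(G)$, $F_\infty\omega$. It is defined over $\Qb$ in both realizations.

The form $\eta=(q\frac{d}{dq})^{w-1}f^+$ is weakly holomorphic of weight $w$, with vanishing constant terms at all cusps \cite{bor}. The function $f^+$ is an Eichler integral of $\eta$, and $f-f^+$ is a non-holomorphic Eichler integral of $\xi f$. Their sum is modular, so their period cocycles cancel. This means that $\omega(\eta)\in\C^\times F_\infty\omega$, compare \cite{brown,candelori}.

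Since $\eta$ has algebraic principal parts, it is the sum of a form with algebraic coefficients and a cusp form $\varphi$. The class of $\varphi$ is algebraic modulo $M$. Cusp forms inject into cohomology compatibly with the $\Qb$-structures, so $\varphi$ is algebraic modulo $\C G$. Hence $\eta-\alpha G$ has algebraic coefficients, which is \eqref{eq integral}. Let $v\in M$ be its class. Then $v+\alpha\omega\in\C^\times F_\infty\omega$, so $v,\omega$ is a basis of $M$. The functional $\ell(x\otimes y)=\det_M(x,F_\infty y)$, composed with the Hecke projection to $M\otimes M$, is defined over $\Qb$ on Betti cohomology. It satisfies
\[
\ell(\omega\otimes\omega)\neq0,\qquad\alpha=-\ell(v\otimes\omega)/\ell(\omega\otimes\omega).
\]

By \cite{ribet}, open subgroups of the Galois group act irreducibly on $M_i$, so the image of $\G^0$ contains $\SL(M_i)$. As the $G_i$ are not twists of each other, their adjoint representations remain non-isomorphic on open subgroups. By Goursat's lemma the image of $\G^0$ contains $\prod_i\SL(M_i)$, compare \cite{loeffler}. In particular, it contains the elements which fix each $\omega_i$ and map $v_i$ to $v_i+x_i\omega_i$. Now Lemma~\ref{lemma orbit}, applied to the pairs $(v_i\otimes\omega_i,\omega_i\otimes\omega_i)$, finishes the proof.
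\end{proof}

\subsection{Half-integral weight}

\begin{Theorem}\label{theorem half}
Assume \textup{(O)} and \textup{(M)}. Let $G$ run through the odd newforms, of all levels and all weights $2k\geq4$, with $L'(G,k)\neq0$. Then the numbers $\beta(G)$ are algebraically independent.
\end{Theorem}

\begin{proof}
We first consider one such newform $G$. By Theorem~\ref{theorem heegner} there is an admissible $D$ with $\AJ(eZ_D)\neq0$. We put $f=F_{D,r}|e$ and $\beta=c_f(1,1)$. By Lemma~\ref{lemma linear} we have $\beta\in\Qb+\Qb\beta(G)$, so it is enough to prove the independence of the numbers $\beta$. The divisor of $f$ is
\[
Z=Z(f)=|D|^{(k-1)/2}\,e\big(Z(D,r)+(-1)^{k-1}Z(D,-r)\big).
\]
Let $S$ be its support. By Section~\ref{section cohomology}, the vector $s(Z)$ is fixed by all of $\Gal(\Qb/\Q)$, so $\AJ(Z)$ comes from $H^1(\Q,M_G)$. Since $G$ is odd, the Fricke involution acts on $M_G$ by $(-1)^{k-1}$. Over $K$ we therefore have $\AJ(Z)=2|D|^{(k-1)/2}\AJ(eZ_D)\neq0$.

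We claim that $\eta(f)-\beta G$ has algebraic coefficients. For $p\nmid2N$ the form $f|T_p-a_G(p)f$ has algebraic coefficients by Lemma~\ref{lemma linear}. By Proposition~\ref{proposition lift}, so does $\eta(f)|T_p-a_G(p)\eta(f)$. For $\sigma\in\Aut(\C/\Qb)$, the meromorphic form $\varphi=\eta(f)^\sigma-\eta(f)$ thus vanishes at the cusps and satisfies $\varphi|T_p=a_G(p)\varphi$. If $\varphi$ had poles, we could choose one, say $z_0$, of maximal imaginary part. For large $p$ the form $\varphi|T_p$ would then have a pole at $pz_0$, which is impossible. So $\varphi$ is a cusp form and hence a multiple of $G$. The first coefficient of $\eta(f)$ is $\beta$, so $\eta(f)-\beta G$ is fixed by $\sigma$. This proves the claim.

We put $v=\omega(\eta(f)-\beta G)$ and $\omega=\omega(G)$. By Lemma~\ref{lemma green}, the class $v+\beta\omega=C^{-1}\omega_Z$ lies in an eigenspace of $F_\infty$, whereas $\omega$ does not. Hence there is a functional $\ell\in H(S)_B^\vee$ which vanishes on this eigenspace and has $\ell(\omega)\neq0$. Then $\beta=-\ell(v)/\ell(\omega)$.

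Now take distinct newforms $G_1,\dots,G_s$ and index the above objects accordingly. Let $E_i\subset H(S_i)_\C$ be the preimage of $\C s(Z_i)$. It is an extension of the trivial representation by $H_{i,\C}$, and it is spanned by $H_{i,\C}$ and $v_i$. Let $\G$ be the Zariski closure of $\Gal(\Qb/\Q)$ acting on $\bigoplus E_i$, and let $U$ be the kernel of its action on $\bigoplus H_{i,\C}$. The latter representation is semisimple, so $\G/U$ is reductive. The map $g\mapsto(gv_i-v_i)_i$ identifies $U$ with a Galois stable subspace of $\bigoplus M_{G_i}$.

If the $i$-th projection of $U$ were zero, then $E_i$ would be a representation of $\G/U$ and would split, contrary to $\AJ(Z_i)\neq0$. Since the $M_{G_i}$ are irreducible and pairwise non-isomorphic, we get $U=\bigoplus M_{G_i}$. This group is connected, so it lies in the image of the group $\G^0$ of the system $\bigoplus H(S_i)$. The elements $(x_i\omega_i)_i\in U$ are those required in Lemma~\ref{lemma orbit}.
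\end{proof}

\subsection{Arbitrary lattices}

Let $f\in H_{3/2-k,L}$ have an algebraic principal part. For $a\in\Q_{>0}$ we let $\Omega_a(f)\subset\C$ be the $\Qb$-span of $1$ and the coefficients $a_f^+(\gamma,n)$ with $n\in a\Q^{\times2}$.

\begin{Proposition}\label{proposition transfer}
Let $\sigma\subset\mathcal S$ be an irreducible subrepresentation of the representation generated by the components of $\xi f$. Suppose that $\sigma$ is $(-a)$-generic at all primes. Then $G=G(\sigma)\otimes\chi_a$ is odd, and $\beta(G)\in\Omega_a(f)$.
\end{Proposition}

\begin{proof}
The representation $\sigma'=\{\varphi(\tau/a):\varphi\in\sigma\}$ is $(-1)$-generic at all primes. By (W3) its lift $G$ is odd. Let $N$ be the level of $G$.

We show that $\sigma'$ contains the functions $g_{G,r}(4N\tau)$. The projections of $g_G$ to the irreducible summands of $\mathcal S$ are Jacobi forms with the same Hecke eigenvalues, so only one of them is non-zero. Hence the $g_{G,r}(4N\tau)$ lie in a single irreducible representation $\sigma''$, whose lift is $G$. Choose an admissible $D$ with $L(G\otimes\chi_D,k)\neq0$. By \eqref{eq gkz}, the representation $\sigma''$ is $|D|$-generic at all primes. For $p\mid N$ the number $D$ is a square in $\Q_p$, so $\sigma''$ is $(-1)$-generic at $p$. Now (W2) gives $\sigma''\cong\sigma'$, and (W1) gives $\sigma''=\sigma'$.

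Let $\mathcal H$ be the $\Qb$-span of the translates under $\SL_2(\Q)$ of the components of $f$. Every element of $\SL_2(\Q)$ is the product of an element of $\SL_2(\Z)$ and an upper triangular matrix. The former acts through $\rho_L$, which has algebraic entries. The latter multiplies the exponents by a square and the coefficients by algebraic numbers. So every element of $\mathcal H$ has an algebraic principal part, and its coefficients with exponent in $a\Q^{\times2}$ lie in $\Omega_a(f)$.

The space $\mathcal H'=\{\varphi(\tau/4Na):\varphi\in\mathcal H\}$ is again stable under $\SL_2(\Q)$, and the complex span of $\xi\mathcal H'$ contains all $g_{G,r}$. For $\varphi\in\mathcal H'$ we average $\varphi\,\e_r$ over $\Mp_2(\Z)$ with respect to $\rho_N$, which is a finite sum. This yields forms $f_1,\dots,f_s\in H_N$ with components in $\mathcal H'$ such that $g_G$ lies in the span of the $\xi f_i$. Their principal parts are algebraic, and $c_{f_i}(1,1)\in\Omega_a(f)$. By Lemma~\ref{lemma linear} we obtain $\beta(G)\in\Omega_a(f)$.
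\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
In the half-integral case we write $\kappa=3/2-k$ with $k\geq2$. Since $\xi f\neq0$, we can choose an irreducible $\sigma$ in the representation generated by its components. Some element of $\sigma$ has a non-zero coefficient, of index $b$ say. Consider the $a\in\Q_{>0}$ with $-a\in b\,\Q_p^{\times2}$ for all $p$ dividing the level of $G(\sigma)$. They exist by weak approximation, and by (W2) they satisfy the assumption of Proposition~\ref{proposition transfer}. By the theorem of Friedberg and Hoffstein, they give infinitely many odd newforms $G=G(\sigma)\otimes\chi_a$ with $L'(G,k)\neq0$. The numbers $\beta(G)$ lie in the field generated over $\Qb$ by the coefficients of $f$, and they are algebraically independent by Theorem~\ref{theorem half}.

In the integral case let $M$ be the level of $L$ and let $f_\gamma$ be a component of $f$. Then $\varphi(\tau)=f_\gamma(M\tau)$ is modular for $\Gamma_1(M^2)$, and all its translates under $\GL_2^+(\Q)$ have algebraic coefficients. Suppose that $\xi\varphi$ is not orthogonal to $G^c(d\tau)$, for some newform $G$ without complex multiplication and some $d$. We apply the Hecke projector to the eigenspace of $G^c$ and then the adjoint of the degeneracy map belonging to $d$. This takes $\xi\varphi$ to a non-zero multiple of $G^c$. Both operators are $\Qb$-linear combinations of slash operators. The corresponding combination of translates of $\varphi$ has algebraic coefficients at all cusps and shadow in $\C^\times G^c$, which contradicts Theorem~\ref{theorem integral}.
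\end{proof}

\subsection{Level one}

It remains to derive the two special cases stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{theorem half introduction}]
We view $f$ as a vector-valued form for $\rho_1$ or its dual. This divides the exponents by $4$ and so preserves their square classes. Let $\sigma$ be an irreducible subrepresentation of the representation generated by $g$. Its lift is $G\otimes\chi_{(-1)^{k-1}}$. All local packets of a twist of $G$ consist of a single principal series representation, so $\sigma$ is generic for all characters at all primes. Proposition~\ref{proposition transfer} with $a=|\Delta|$ gives $\beta(G\otimes\chi_\Delta)\in\Omega_{|\Delta|}(f)$.

By the plus space condition, the exponents in the square class of $|\Delta|$ are the numbers $|\Delta|n^2$ with $n\geq1$. For every prime $p$, with Kohnen's operator if $p=2$, the form $f|T_p-a_G(p)f$ has algebraic coefficients by Lemma~\ref{lemma linear}. Induction on $n$ shows that $\Omega_{|\Delta|}(f)=\Qb+\Qb\,a_f^+(|\Delta|)$. The newforms $G\otimes\chi_\Delta$ are distinct, so the claim follows from Theorem~\ref{theorem half}.
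\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem integral introduction}]
Eigenforms of level one satisfy $G^c=G$, have no complex multiplication, and are not twists of each other. Hence Theorem~\ref{theorem integral} applies, and the last assertion follows from \eqref{eq integral}.
\end{proof}

\begin{Remark}
We do not obtain the converse of Theorem~\ref{theorem half introduction}, namely that $a_f^+(|\Delta|)$ is algebraic if the derivative vanishes. Hypothesis (O) excludes relations between periods, but it does not produce them.
\end{Remark}

\end{document}
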